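# A short proof of the simple set sketching theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Houen, Pagh and Walzer proved that a hash table storing only XORs of keys can be decoded up to the peeling threshold, even though the decoder makes mistakes along the way. We give a short, self-contained proof. One union bound over families of disjoint "anomalies" replaces their case analysis of how mistakes interact. It also improves the proved failure probability from $\tilde O(1/n)$ to $O(1/n)$.

## 1. The theorem

*Keys* are nonzero bit strings of a common length. Each key $x$ has a multiset $h(x)=\{h_1(x),\dots,h_k(x)\}$ of *buckets*, and all hash values are independent and uniform in $[n]$. The key $x$ *hits* $i$ if $i\in h(x)$. A set $T$ of keys *hits $i$ exactly once* if exactly one pair $(x,j)\in T\times[k]$ has $h_j(x)=i$. We write $\oplus T$ for the XOR of the keys in $T$.

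To *toggle* $x$ is to XOR it into $A[h_j(x)]$ for each $j\in[k]$. The *sketch* of a set is obtained from the zero array $A[1..n]$ by toggling its keys. Bucket $i$ *looks pure* if $A[i]\neq0$ and $i\in h(A[i])$. The decoder of [HPW] is:

```
S_dec ← ∅;  Q ← {i : i looks pure}
while Q ≠ ∅:                                   // a round
    Q' ← ∅
    for i ∈ Q:
        if i looks pure:                       // a step at i
            x ← A[i];  toggle x;  S_dec ← S_dec △ {x}
            Q' ← Q' ∪ {i' ∈ h(x) : i' looks pure}
    Q ← Q'
if A = 0 return S_dec, else return FAILURE
```

The peeling threshold, written $c_k^\triangle$ in [HPW], is (see [Mol, JMT])
$$c_k=\inf_{y>0}\frac{y}{k(1-e^{-y})^{k-1}}.$$
For example, $c_3\approx0.818$. Taking $y=\ln k$ shows that $c_k<1$.

**Theorem.** *Fix $k\ge3$ and $0<c<c_k$, and let $S_0$ be any set of $m\le cn$ keys. With probability $1-O(1/n)$, the decoder applied to the sketch of $S_0$ returns $S_0$ in time $O(n)$. It uses $O(\log n)$ rounds and $m+O(\log^2 n)$ steps, whatever the order in which each set $Q$ is processed.*

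Implicit constants depend only on $k$ and $c$. They are large, and we do not optimise them.

### Previous work and what is new

The sketch is a checksum-free invertible Bloom lookup table [EG, GM]. Houen, Pagh and Walzer [HPW] proved the theorem with failure probability $\tilde O(1/n)$, and I know of no other proof. Belazzougui, Kucherov and Walzer [BKW] bound the size of the error when decoding fails, but quote [HPW] for exact recovery. Klausen, Pagh and Walzer [KPW] use the same purity test in a different sketch, which confines mistakes instead of analysing how the decoder recovers from them.

The proof in [HPW] has eleven lemmas. It works with the family of *all* initial anomalies, the configurations that can fool the purity test. This requires:

- a four-case analysis of overlapping anomalies;
- a tail bound on their number;
- a two-case analysis of anomalies enabled by earlier mistakes;
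- a joint enumeration of anomalies and dense subhypergraphs.

The new idea is to work with a *maximal disjoint* family. Conditioning on a fixed disjoint family merely pins one hash value of each of its keys, and the union bound over all such families costs only a constant factor. This one calculation (Lemma 2) makes all four arguments unnecessary. It also separates peeling from the XOR structure, so peeling needs only one routine expansion estimate.

From [HPW] we keep the notion of an anomaly and its first-moment count, the idea of blocking the buckets of anomalies, and the final two-round cleanup. Lemma 1 follows Molloy's two-phase analysis of peeling [Mol]. Maximal disjoint families are a classical device [AS, Chapter 8].

We use the Efron–Stein inequality [ES, Ste]: if $f$ is a function of independent variables and $f^{(x)}$ is its value after resampling variable $x$, then $\operatorname{Var}f\le\frac12\sum_x\mathbb E(f-f^{(x)})^2$.

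## 2. Peeling with blocked buckets

This section does not involve XORs. Fix a set $B$ of *blocked* buckets. A bucket is *private* for a set $T$ of keys if it lies outside $B$ and $T$ hits it exactly once. Let $\pi(T)$ be the set of keys of $T$ that hit no private bucket. Note that $T\subseteq T'$ implies $\pi(T)\subseteq\pi(T')$.

**Lemma 1.** *There is $R=O(\log n)$ such that, for any fixed set $T_0$ of at most $cn$ keys and any fixed set $B$ of $b$ buckets,*
$$\Pr[\pi^R(T_0)\ne\emptyset]=O(e^b/n).$$

*Proof.* We may assume that $n$ is large, that $b\le\ln n$, and, by adding dummy keys, that $|T_0|=\lfloor cn\rfloor$. Write $T_r=\pi^r(T_0)$.

**Small sets shrink.** Take $T\subseteq T_0$ of size $t\ge1$ and reveal its $kt$ hash values in order. Call a value a *repeat* if it lies in $B$ or equals an earlier value. Given the past, this has probability at most $(kt+b)/n$.

With $\rho$ repeats there are at least $kt-2\rho$ private buckets. So if $\rho<4t/3$, then $\pi$ removes at least $(kt-2\rho)/k\ge t/9$ keys from $T$.

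Put $s=t+\lceil t/3\rceil$. Since $s\le kt$, we have $(1+b/(kt))^s\le e^b$. The probability that some $T$ of size $t$ has at least $4t/3$ repeats is therefore at most
$$\binom nt\binom{kt}{s}\Big(\frac{kt+b}{n}\Big)^{s}
\le\Big(\frac{en}{t}\Big)^t2^{kt}e^b\Big(\frac{kt}{n}\Big)^{s}
\le e^b\Big(\frac{Ct}{n}\Big)^{\lceil t/3\rceil},$$
where $C=k(ek2^k)^3$. Let $\delta=1/(2C)$. For $t\le\delta n$ the bound is at most $e^b(Ct/n)2^{1-t/3}$, which sums to $O(e^b/n)$.

Except with that probability, every $T\subseteq T_0$ with $|T|\le\delta n$ satisfies $|\pi(T)|\le\frac89|T|$. It remains to find a constant $r$ with $\Pr[|T_r|>\delta n]=O(1/n)$, for then $R=r+\lceil\log_{9/8}n\rceil$ works. By Chebyshev's inequality, it suffices to show $\mathbb E|T_r|\le\delta n/2$ and $\operatorname{Var}|T_r|=O(n)$.

**The mean.** Call two keys of $T_0$ adjacent if they share a bucket. Whether $x\in T_r$ depends only on the keys within distance $r$ of $x$. Explore these breadth first.

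After any bounded amount of exploration, the number of unrevealed hash values in the next bucket is binomial and tends to $\mathrm{Poisson}(ck)$. With probability $1-o(1)$, they belong to distinct keys whose other buckets are distinct, new and unblocked. So for fixed $r$, the neighbourhood converges in distribution to that of the root in a random tree without blocked buckets. The root key has $k$ child buckets, each bucket has $\mathrm{Poisson}(ck)$ child keys, and each non-root key has $k-1$ child buckets.

Call every bucket *$0$-held*. Call a bucket *$(d+1)$-held* if it has a child key all of whose child buckets are $d$-held. By induction, a key survives $d$ rounds only if all its child buckets are $d$-held. A bucket is $d$-held with probability $q_d$, where
$$q_0=1,\qquad q_{d+1}=1-\exp(-ck\,q_d^{k-1}).$$
This sequence decreases to a fixed point $q$. If $q>0$, then $y=ckq^{k-1}$ gives $c=y/(k(1-e^{-y})^{k-1})\ge c_k$, a contradiction. Hence $q_d\to0$, and for a large enough constant $r$,
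$$\mathbb E|T_r|\le(q_r^k+o(1))\,n\le\delta n/2.$$

**The variance.** Let $N_x$ count the keys within distance $r$ of $x$. Any two of them lie, together with $x$, in a subtree of the adjacency graph with $\ell\le2r$ edges. There are $O(n^\ell)$ possible trees with $\ell$ edges that contain $x$, and each is present with probability at most $(k^2/n)^\ell$. Thus $\mathbb EN_x^2=O(1)$.

Resampling $h(x)$ changes $|T_r|$ by at most the sum of the old and new values of $N_x$. Efron–Stein gives $\operatorname{Var}|T_r|=O(n)$. ∎

## 3. One union bound

An *anomaly at $i$* is a nonempty set of keys that all hit $i$ and have XOR zero. It has at least three keys, since keys are distinct and nonzero.

Call a nonempty set of keys *almost native* if at most one of its keys lies outside $S_0$. An almost native set of size $\ell+1$ is determined by its XOR and $\ell$ keys of $S_0$. As $m\le n$, every string $v$ and every $\lambda>0$ satisfy
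$$\sum_{\substack{Y\text{ almost native}\\ \oplus Y=v}}\Big(\frac\lambda n\Big)^{|Y|}
\le\sum_{\ell\ge0}\binom m\ell\Big(\frac\lambda n\Big)^{\ell+1}
\le\frac{\lambda e^\lambda}{n}.\tag{1}$$

A *star* consists of a *centre* $i\in[n]$, an almost native set $Z$ with $\oplus Z=0$, and an index $j_x\in[k]$ for each $x\in Z$. A *packing* is a set of stars, possibly empty, with distinct centres and disjoint key sets. These objects do not depend on $h$.

A star *occurs* if $h_{j_x}(x)=i$ for all $x\in Z$. The other $k-1$ hash values of each $x\in Z$ are the *leaves* of $x$. A packing occurs if all its stars do.

Given a packing, let $K$ be the set of its keys and $B$ the set of buckets they hit. An occurring packing is *good* if:

- **(a)** all its leaves are distinct from each other and from the centres;
- **(b)** every anomaly at a bucket of $B$ with at most one key outside $S_0\cup K$ is contained in $K$;
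- **(c)** $\pi^R(S_0\setminus K)=\emptyset$ when $B$ is blocked;
- **(d)** $|K|\le\ln n$.

**Lemma 2.** *With probability $1-O(1/n)$, every packing that occurs is good.*

*Proof.* Fix a packing and let $\kappa=|K|$. It occurs with probability $n^{-\kappa}$. Condition on this event. It pins $\kappa$ hash values and leaves all others independent and uniform. So (a) fails with probability at most $(k\kappa)^2/n$.

Now reveal the leaves too. This fixes $B$, with $|B|\le k\kappa$, and reveals nothing about keys outside $K$.

If an anomaly $X$ at $i\in B$ violates (b), then $Y=X\setminus K$ is almost native and $\oplus Y=\oplus(X\cap K)$. There are at most $k\kappa2^\kappa$ choices of $i$ and $X\cap K$. The keys of a given $Y$ all hit $i$ with probability at most $(k/n)^{|Y|}$. By (1), condition (b) fails with probability at most $k\kappa2^\kappa\cdot ke^k/n$.

By Lemma 1, (c) fails with probability $O(e^{k\kappa}/n)$. Condition (d) fails only if $e^\kappa/n>1$. Altogether, the conditional probability that the packing is not good is $O(e^{k\kappa}/n)$.

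Summing over packings bounds the failure probability by $O(1/n)$ times
$$\sum_{\text{packings}}\Big(\frac{e^k}{n}\Big)^{|K|}
\le\prod_{\text{stars}}\Big(1+\Big(\frac{e^k}{n}\Big)^{|Z|}\Big)
\le\exp\Bigg(n\sum_{\substack{Z\text{ almost native}\\ \oplus Z=0}}\Big(\frac{ke^k}{n}\Big)^{|Z|}\Bigg).$$
This is $O(1)$ by (1). ∎

## 4. Proof of the theorem

Assume the conclusion of Lemma 2. The rest of the argument is deterministic. Choose an inclusion-maximal occurring packing, with key set $K$ and bucket set $B$. It is good. From now on, stars and centres are those of this packing.

> **(∗)** If an anomaly $X$ at $i$ has at most one key outside $S_0\cup K$, then $i$ is the centre of a star whose key set contains $X$.

Indeed, if $i\notin B$, then $X$ is disjoint from $K$ and hence almost native. We could then add it to the packing with centre $i$, contradicting maximality. So $i\in B$, and (b) gives $X\subseteq K$. By (a), distinct keys of $K$ can share only the centre of their common star. This proves (∗).

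During decoding, $A$ is always the sketch of $S=S_0\triangle S_{\rm dec}$. A step toggling $x$ is a *deletion* if $x\in S$ beforehand, and an *insertion* otherwise.

**Claim 1.** *Every insertion takes place at the centre of a star, inserts a key of that star, and requires at least two of its keys to be in $S$. In particular, $S\cup K$ never gains a key.*

*Proof.* By induction, $S\subseteq S_0\cup K$ before the step. If $x\notin S$ is inserted at $i$, then $x$ hits $i$ and $x=A[i]=\oplus Y$, where $Y$ is the set of keys of $S$ that hit $i$ an odd number of times. So $Y\cup\{x\}$ is an anomaly at $i$, and $|Y|\ge2$. Apply (∗). ∎

**Claim 2.** *If, at the start of a round, $x\in S$ hits a bucket $i$ that $S\cup K$ hits exactly once, then $x$ is deleted during that round.*

*Proof.* First, every round starts with all pure-looking buckets in $Q$. This holds initially. Suppose it holds for some round, and a bucket looks pure at the end of that round. Some key hitting this bucket was toggled during the round: otherwise the bucket looked pure throughout, and its own turn would have toggled such a key. The last such toggle put the bucket in $Q'$.

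By Claim 1, $A[i]=x$ until $x$ is deleted. So $i\in Q$, and $x$ is deleted at the turn of $i$ at the latest. ∎

**The first $R$ rounds.** A bucket that is private for $S\setminus K$ is hit exactly once by $S\cup K$. By the two claims, each round therefore replaces $S\setminus K$ by a subset of $\pi(S\setminus K)$. By monotonicity of $\pi$ and (c), we have $S\subseteq K$ from the end of round $R$ onwards.

**Two more rounds.** By (a), Claim 2 now applies to every key of $S$, through any of its leaves. So every key present at the end of a round was inserted during that round.

Each centre is processed at most once per round. After round $R+1$, each star therefore has at most one key in $S$. By Claim 1, round $R+2$ has no insertions, so it ends with $S=\emptyset$. After at most one further round, which has no steps, the decoder returns $S_{\rm dec}=S_0$.

**Running time.** By (d), there are at most $(R+1)\ln n$ insertions. Deletions outnumber insertions by exactly $m$, so there are $m+O(\log^2n)$ steps.

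Store $Q'$ as a list with one membership bit per bucket, and clear the bits by traversing the list at the end of each round. The initial scan takes time $O(n)$. Each step takes constant time and adds at most $k$ entries to $Q'$. The total time is $O(n)$. This proves the theorem. ∎

## Appendix: queues with duplicates

The theorem concerns the decoder as displayed in [HPW], where $Q$ and $Q'$ are sets. That paper also suggests FIFO queues without duplicate checks. We show that this variant also succeeds in time $O(n)$ with probability $1-O(1/n)$. Nothing above depends on this appendix.

Make two changes to the proof.

1. Allow only stars whose key sets are *minimal* nonempty sets with XOR zero. Every anomaly contains such a set, so (∗) still holds.
2. Add to goodness that no key of $S_0\setminus K$ has two hash values in $B$. This fails with conditional probability at most $nk^2(k\kappa/n)^2$, so Lemma 2 still holds.

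Claims 1 and 2 and the analysis of the first $R$ rounds are unchanged.

Fix a star with centre $i$ and key set $Z$, and let $Y$ be the set of keys of $S$ hitting $i$. Each hits it once. If $i$ looks pure with $A[i]=x$, then $Y\triangle\{x\}$ is empty or equals $Z$, by (∗) and minimality. So the pure-looking states are
$$Y=\{x\},\qquad Y=Z\cup\{x\}\ \ (x\notin Z),\qquad Y=Z\setminus\{x\}\ \ (x\in Z).$$
(The second state is missing from the corresponding argument in [HPW].) Only the third state causes an insertion, which results in $Y=Z$.

Call the star *alive* while at most one key of $Z$ is absent from $S$. Once it is not alive, it has no more insertions. While it is alive, the first state is impossible and the second is entered at most once. The third is re-entered only after an insertion, which consumes a queued copy of $i$. So at most two copies of $i$ are waiting, and the star has at most two insertions per round.

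Suppose the star is alive after round $R+4$. For $R<r\le R+4$, record its insertions and deletions in round $r$ as a word $w_r$ in the letters I and D. The letters alternate, also across rounds. Each word has at most two I's and, by Claim 2, at least two D's.

A deletion queues only $i$, which yields at most an I in the next round. An insertion queues only the leaves of one key, consecutively, which yield at most one D. By FIFO order, $w_{r+1}$ is a subsequence of $\overline{w_r}$, the word $w_r$ with its letters swapped.

Hence $w_{R+2}$ and $w_{R+3}$ both contain exactly two of each letter, and $w_{R+3}=\overline{w_{R+2}}$. But alternation forces $w_{R+3}=w_{R+2}$, a contradiction. So no star is alive after round $R+4$, and round $R+5$ empties $S$. There are again $m+O(\log^2n)$ steps, each queuing at most $k$ entries. ∎
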